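\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{\scshape A short proof of extinction for Brownian snails\\ in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the Brownian snails model, a Poisson cloud of particles moves by independent Brownian motions. An infection started at the origin jumps instantly across distances up to $1$, and its carriers are removed at a positive rate. Hartarsky and Lichev proved that on the line the extinction time has an exponential tail, for every density and every removal rate. We give a short, self-contained proof. Once the trajectories are fixed, a single inequality for binomial variables shows that survival requires a superlinear number of infections. An empty corridor in space-time, found by a greedy search, shows that only linearly many particles can be reached.
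\end{abstract}

\section{Introduction}
\label{sec:intro}

In a susceptible/infected/removed (SIR) epidemic, each individual carries the disease at most once, so a lasting epidemic needs a steady supply of new individuals. On the line, the supply should grow only linearly with time. The number of simultaneous carriers should then be small again and again, until all of them happen to be removed together. This note turns that picture into a short proof for a population in which everybody moves.

If susceptible particles stand still, extinction in one dimension was proved by Alves, Machado and Popov \cite{AMP} for the frog model, and by Grimmett and Li \cite{GL} for its Brownian counterpart. Moving susceptible particles are harder to handle. On the lattice, Kesten and Sidoravicius \cite{KS} showed that infection without removal spreads at most linearly, and Dauvergne and Sly \cite[Remark~1.2]{DS} outlined the above route to extinction. For Brownian particles, the problem was posed in \cite[Question~D]{GL} and solved by Hartarsky and Lichev \cite{HL}, whose proof is the only one we know of. More recently, Sepehri and Afshar \cite{SA} studied dimensions $d\ge2$. Among other things, they showed that below the percolation threshold a surviving epidemic infects at least order $t\log t$ particles by time $t$. For the upper bound on the speed, they rely on \cite{HL}.

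The proof in \cite{HL} has two parts. The first is the linear bound on the spread. It is obtained in any dimension by outlining a comparison with a branching process, whose analysis is referred to Beckman, Dinan, Durrett, Huo and Junge \cite{BDDHJ}. The second part bounds the time integral of the number of carriers and extracts stopping times at which this number is small. These times are sorted by the conditional probability of a new infection, and each class is compared with a Bernoulli sequence.

We keep the division into two parts, as well as the idea from \cite{HL} that a short time interval brings either a new infection or a chance of extinction. Both arguments, however, are replaced. For the second part we condition on all the trajectories, which makes the alternative deterministic. One inequality, valid for any number of carriers and iterated at deterministic times, then does all the work. For the first part we give a complete one-dimensional argument with no branching process. It uses two known devices. Discarding particles that stay forever behind a line of positive slope is familiar from regeneration constructions, such as those of B\'erard and Ram\'irez \cite{BR} and Hil\'ario et al.\ \cite{HHSST}. Jumping past all the intervals that cover the current point is the usual way to find a gap in a one-dimensional Boolean model. Beyond textbook facts on Poisson processes, Brownian motion and supermartingales, no earlier result is used.

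\subsection{The model}
\label{subsec:model}
Let $\lambda,\alpha>0$. Particles start from the points of a Poisson process of intensity $\lambda$ on $\bbR$, and an extra particle, labelled $0$, starts from the origin. They follow independent standard Brownian motions, and $B_p(t)$ is the position of particle $p$ at time $t$. Two particles are \emph{in contact} when their distance is at most $1$. Initially, particle $0$ is infected and the others are susceptible. A susceptible particle in contact with an infected one is infected at once, and may pass on the infection at the same instant. As in \cite[Section~2.4]{GL}, each particle carries an independent Poisson process of \emph{marks} of rate $\alpha$, and is permanently removed at its first mark after infection. States are right-continuous in time, and $I(t)$ is the number of particles in the infected state at time $t$.

A \emph{chain} is a sequence of particles $p_0=0,p_1,\dots,p_n$ with times $0=t_0\le t_1\le\dots\le t_n$ such that $p_{i-1}$ and $p_i$ are in contact at time $t_i$ for $1\le i\le n$. Let $G_t$ be the set of last particles of chains with $t_n\le t$, and let $N(t)=|G_t|$. These depend on the trajectories only. Infection travels along chains, so every particle infected by time $t$ belongs to $G_t$. We will see in \eqref{eq:count} that almost surely $N(t)<\infty$ for all $t$. On each bounded time interval the epidemic therefore involves finitely many particles, and it is constructed one event at a time.

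\subsection{The result}
We prove the main theorem of \cite{HL} in its full form.

\begin{theorem}
\label{thm:main}
For all $\lambda,\alpha>0$ there is $c>0$ such that
\[
\bbP\big(\sup\{t\ge0:I(t)>0\}\ge T\big)\le e^{-cT}
\]
whenever $T$ is large enough. In particular, the infection almost surely dies out in finite time.
\end{theorem}

\begin{remark}[Extensions]
The bound \eqref{eq:quenched} below holds for arbitrary continuous trajectories in any dimension, provided that $N(t)$ is finite for all $t$. Brownian motion and the dimension matter only for \eqref{eq:count}. The proof also gives an exponential tail for the total number of particles ever infected: if this number exceeds $KT$, then $N(T)>KT$ or $I(T)>0$.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}
We first bound $N(T)$ linearly in $T$. We then fix the trajectories and show that each time step survived by the epidemic is paid for, in the sense of an exponential moment, by one change of state. As a particle changes state at most twice, the two bounds conflict when the steps are short.

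\paragraph{Few particles can be reached}
Proposition~\ref{prop:growth}, proved in Appendix~\ref{app}, provides $v,c_1,C_1>0$ such that, with probability at least $1-C_1e^{-c_1T}$, all particles of $G_T$ lie in $[-(v+1)T,(v+1)T]$ at time $T$. Leaving particle $0$ aside, the positions at time $T$ form a Poisson process of intensity $\lambda$. So the number of them in this interval is a Poisson variable $X$ with mean $m=2\lambda(v+1)T$, and $\bbP(X\ge2m)\le e^{-2m}\bbE[e^X]=e^{-(3-e)m}$. With $K=4\lambda(v+1)+1$, we obtain $c_2,C_2>0$ such that
\begin{equation}
\label{eq:count}
\bbP(N(T)>KT)\le C_2e^{-c_2T}\qquad\text{for all }T\ge1.
\end{equation}
Since $N$ is non-decreasing, it is almost surely finite at all times.

\paragraph{A binomial inequality}
Set $\eps=1/(3K)$, $q=1-e^{-\alpha\eps}$ and $\theta=1-q^{2/q}/2\in(1/2,1)$. If $D$ is binomial with parameters $i\ge1$ and $q$, then
\begin{equation}
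\label{eq:binomial}
\bbE\big[\theta^D\1_{\{D<i\}}\big]\le\theta.
\end{equation}
Indeed, for $i\le2/q$ the left-hand side is at most $\bbP(D<i)=1-q^i\le\theta$. For $i>2/q$ it is at most $\bbE[\theta^D]=(1-q(1-\theta))^i\le e^{-2(1-\theta)}\le\theta$, because $e^{-2u}\le1-u$ for $u\in[0,1/2]$.

\paragraph{The cost of surviving one step}
Let $\bbQ$ be the conditional law given all the trajectories, so that only the marks are random. Let $\cF_t$ be generated by the marks up to time $t$, and let $V(t)$ be the number of infections and removals up to time $t$. We claim that
\begin{equation}
\label{eq:step}
\bbE_{\bbQ}\big[\theta^{V(t+\eps)-V(t)}\1_{\{I(t+\eps)>0\}}\,\big|\,\cF_t\big]\le\theta\,\1_{\{I(t)>0\}}.
\end{equation}
Both sides vanish if $I(t)=0$, so suppose that $I(t)=i\ge1$. Ask whether some particle that is infected at time $t$ has a contact during $(t,t+\eps]$ with some particle that is susceptible at time $t$. As the trajectories are fixed, the answer is $\cF_t$-measurable.

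If there is such a contact, then by the time it happens the first particle has been removed or the second has been infected. Hence $V(t+\eps)-V(t)\ge1$, and \eqref{eq:step} holds.

If there is none, then no infection occurs in $(t,t+\eps]$, since the earliest one would require such a contact. In that case $V(t+\eps)-V(t)=D$ and $I(t+\eps)=i-D$, where $D$ counts those of the $i$ infected particles that have a mark in $(t,t+\eps]$. Given $\cF_t$, this is binomial with parameters $i$ and $q$, so \eqref{eq:step} follows from \eqref{eq:binomial}.

\paragraph{Extinction}
Iterating \eqref{eq:step} gives $\bbE_{\bbQ}[\theta^{V(n\eps)}\1_{\{I(n\eps)>0\}}]\le\theta^n$ for every integer $n\ge0$. Moreover, $V(n\eps)\le2N(n\eps)$, and $N$ is deterministic under $\bbQ$. Therefore
\begin{equation}
\label{eq:quenched}
\bbQ(I(n\eps)>0)\le\theta^{\,n-2N(n\eps)}.
\end{equation}
Given $T\ge1$, take $n=\lceil T/\eps\rceil-1$, so that $n\eps<T$ and $n\ge3KT-1$. When $N(T)\le KT$, the right-hand side of \eqref{eq:quenched} is at most $\theta^{KT-1}$. Since $I$ stays at $0$ once it gets there, averaging over the trajectories and using \eqref{eq:count} yields
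\[
\bbP\big(\sup\{t\ge0:I(t)>0\}\ge T\big)\le\bbP(I(n\eps)>0)\le C_2e^{-c_2T}+\theta^{KT-1}.
\]
This is the required bound for any $c<\min(c_2,K\log(1/\theta))$ and all large $T$. Letting $T\to\infty$ gives almost sure extinction.\qed

\appendix
\section{A linear bound on the spread}
\label{app}
It remains to prove the following statement about the trajectories, which was used above with $y=t=T$.

\begin{proposition}
\label{prop:growth}
For every $\lambda>0$ there are $v,c_1,C_1>0$ such that, for all $y>0$,
\[
\bbP\big(|B_p(t)|\le y+vt\text{ for all }t\ge0\text{ and }p\in G_t\big)\ge1-C_1e^{-c_1y}.
\]
\end{proposition}

By symmetry, it is enough to bound $B_p(t)$ from above. We work in a frame moving to the right at speed $1$, in which each particle has a finite future maximum. In each unit time interval we look for an empty strip of width $1$. Whenever some particles are in the way, we move the strip beyond their future maxima, so that they are never in the way again.

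\paragraph{Obstacles}
The trajectories of the particles other than $0$ form a Poisson process $\Pi$ on the space of continuous paths. Its intensity $\mu$ is Wiener measure with the starting point integrated against $\lambda$ times Lebesgue measure. For a path $f$ and integers $k,r\ge0$ and $x$, set
\begin{gather*}
m_k(f)=\min_{k\le t\le k+1}(f(t)-t),\qquad M_k(f)=\sup_{t\ge k}(f(t)-t),\\
A_r(k,x)=\{f:m_k(f)\le x+1,\ M_k(f)\ge x+r\}.
\end{gather*}
The sets $A_r(k,x)$ decrease with $r$. We call the paths of $\Pi\cap A_0(k,x)$ the \emph{obstacles} at $(k,x)$.

Under $\mu$, the position $f(k)$ is distributed as $\lambda$ times Lebesgue measure, and the later increments form an independent standard Brownian motion $W$. Integrating over $f(k)$ gives
\[
\mu(A_r(k,x))=\lambda\,\bbE[(Z-r)^+]=:a_r,\qquad\text{where }Z=1+M_0(W)-m_0(W).
\]
Recall that $M_0(W)$ is exponential with rate $2$ and that $-m_0(W)$ has a Gaussian tail. Thus $\bbE[e^Z]<\infty$ by H\"older's inequality, and $a_r\le\lambda\bbE[e^Z]e^{-r}$. Let $\zeta$ be a non-negative integer random variable with $\bbP(\zeta\le r)=e^{-a_r}$. Then $\bbP(\zeta=0)>0$ and $\bbP(\zeta>r)\le a_r=O(e^{-r})$.

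\paragraph{The search}
Start from $k_0=0$ and $x_0=\lfloor M_0(B_0)\rfloor+1$, and for $j\ge0$ define
\[
\xi_j=\min\{r\ge0:\Pi\cap A_r(k_j,x_j)=\varnothing\},\qquad x_{j+1}=x_j+\xi_j,\qquad k_{j+1}=k_j+\1_{\{\xi_j=0\}}.
\]
Each $\xi_j$ is almost surely finite, as $a_r\to0$. Time advances exactly at the steps with no obstacle. Moreover, no path is an obstacle at two different steps: if $f$ is one at step $i$, then for every $j>i$,
\[
M_{k_j}(f)\le M_{k_i}(f)<x_i+\xi_i\le x_j.
\]

Let $H$ be an event of positive probability that prescribes the values of $x_0,\xi_0,\dots,\xi_{j-1}$. These values determine $(k_i,x_i)$ for $i\le j$, and hence the set $U=\bigcup_{i<j}A_0(k_i,x_i)$. The event $H$ depends only on $B_0$ and $\Pi\cap U$, so it is independent of $\Pi\setminus U$. On $H$, we have just seen that no obstacle at step $j$ lies in $U$. Consequently,
\begin{equation}
\label{eq:domination}
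\bbP(\xi_j\le r\mid H)=\exp\big(-\mu(A_r(k_j,x_j)\setminus U)\big)\ge e^{-a_r}=\bbP(\zeta\le r).
\end{equation}

Choose $b>0$ so large that the increasing function $\varphi(r)=r-b\1_{\{r=0\}}$ satisfies $\bbE[\varphi(\zeta)]<0$. As $\zeta$ has an exponential tail, there is $c_1\in(0,1)$ with $\bbE[e^{c_1\varphi(\zeta)}]\le1$. The increments of $x_j-bk_j$ are $\varphi(\xi_j)$, so \eqref{eq:domination} makes $e^{c_1(x_j-bk_j)}$ a positive supermartingale. Its initial mean $C=\bbE[e^{c_1x_0}]$ is finite. By the maximal inequality, with probability at least $1-Ce^{-c_1y}$,
\begin{equation}
\label{eq:linear}
x_j<y+bk_j\qquad\text{for all }j\ge0.
\end{equation}

\paragraph{No chain crosses the corridor}
Assume \eqref{eq:linear}. Since $x_j+k_j$ grows by at least $1$ at each step, $k_j\to\infty$. So for each integer $k\ge0$ there is a unique step $j$ with $k_j=k$ and $\xi_j=0$, and we put $\gamma_k=x_j$. The sequence $(\gamma_k)$ is non-decreasing, $x_0\le\gamma_k<y+bk$, and there is no obstacle at $(k,\gamma_k)$.

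Say that $p$ is \emph{behind at $k$} if $M_k(B_p)<\gamma_k$. A particle that is behind at $k$ is behind at all later integers, and particle $0$ is behind at $0$ by the choice of $x_0$. As there is no obstacle at $(k,\gamma_k)$, a particle that is not behind at $k$ has $m_k(B_p)>\gamma_k+1$. During $[k,k+1]$, it therefore has no contact with any particle that is behind at $k$. By induction along a chain, $p_i$ is behind at $\lfloor t_i\rfloor$ for each $i$. Hence every $p\in G_t$ is behind at $\lfloor t\rfloor$, which gives
\[
B_p(t)<\gamma_{\lfloor t\rfloor}+t<y+(b+1)t.
\]
Together with the symmetric lower bound, this proves Proposition~\ref{prop:growth} with $v=b+1$ and $C_1=2C$.\qed

\end{document}
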